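\documentclass[aps,amsmath,amssymb,nofootinbib,twocolumn]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TF}{T_{\text{F}}}
\newcommand{\Tc}{T_{\text{c}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact bounds on the boson self-interaction in the BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-interaction $\lambda_\varphi$ of the composite bosons in a gas of fermionic atoms near a Feshbach resonance is bounded without any truncation. The bounds follow from a Lee-Yang property of the lattice-regularized two-channel model. They hold for every scattering length and resonance width, including the unitarity limit. In the symmetric phase we prove $0\le\lambda_\varphi T\xi\le 8\sqrt2\pi^2$, up to an explicit lattice correction, where $\xi$ is the correlation length. The self-interaction therefore vanishes when $\xi$ diverges, and Landau exponents are impossible anywhere in the crossover. A complementary lower bound involves the atom density $n$. In the superfluid phase at $T>0$ we show that the effective potential grows at most cubically above its minimum, with a coefficient not exceeding $n\TF^3/(48T^2)$. The exact self-interaction then vanishes for all $0<T<\Tc$, and the radial mode has no mass. A bound of order $1/(T\xi)$ on the averaged self-interaction connects the two phases across the critical region.
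\end{abstract}

\maketitle

\section{Introduction}

Two species of fermionic atoms near a Feshbach resonance form a superfluid at low temperature. As the scattering length $a$ is tuned through infinity, the condensed objects change from Cooper pairs to tightly bound molecules \cite{Crossover}. At long distances both are described by one bosonic field $\varphi$. Its correlation length $\xi$ and quartic coupling $\lambda_\varphi$ govern the physics near the critical temperature $\Tc$.

This system is a standard test for non-perturbative methods, since its microscopic action is known and its phase transition has been measured \cite{Ku}. Near the resonance there is no small parameter. Statements that are free of approximations are therefore useful, because every approximation scheme has to respect them.

The transition has been studied by Monte-Carlo simulations \cite{Burovski}, diagrammatic resummations \cite{Diagrams}, expansions in $\epsilon$ and $1/N$ \cite{Expansions}, and the functional renormalization group \cite{DFGPW,BPW,DD}. Diehl, Floerchinger, Gies, Pawlowski and Wetterich \cite{DFGPW} computed $\lambda_\varphi$ and the radial correlation length across the crossover, using a derivative expansion with a quartic potential. They found that $\lambda_\varphi$ goes to zero at $\Tc$. The width of the critical region was later estimated in Refs.~\cite{Taylor,DD}. Goldstone fluctuations are expected to drive $\lambda_\varphi$ to zero also below $\Tc$ \cite{PP}. For fermions this has been seen in truncated Schwinger-Dyson and flow equations \cite{DW,Metzner}.

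Rigorous results of this kind exist for classical ferromagnets and scalar fields. Glimm and Jaffe \cite{GJ} proved an absolute bound on the renormalized coupling, and Schrader \cite{Schrader} obtained the corresponding inequality for critical exponents. Newman \cite{Newman} derived Gaussian bounds from the Lee-Yang theorem. The divergence of the longitudinal susceptibility was established in Refs.~\cite{LP}. These works start from a positive measure for the order parameter, which is not available for the pair field of a Fermi gas. Rayudu, Misawa, Zhao and Takahashi \cite{RMZT} recently proved a Lee-Yang theorem for a class of fermionic models, including the attractive Hubbard model in a pairing field. They applied it to analyticity and to the spectral gap at nonzero field.

In this paper we derive bounds on the exact $\lambda_\varphi$ for the model of Ref.~\cite{DFGPW}, in both phases. The main results are Eqs.~\eqref{upper}, \eqref{lower}, \eqref{cubic} and \eqref{secant}. Their constants are pure numbers, independent of the scattering length, the Yukawa coupling and the ultraviolet cutoff. To our knowledge, no such bounds were known for an interacting Fermi gas. We do not compute a new value of $\Tc/\TF$.

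Sect.~\ref{sec:method} defines the model and provides the correlation inequalities on which the rest is built. Sect.~\ref{sec:sym} bounds $\lambda_\varphi$ from above and below in the symmetric phase. In Sect.~\ref{sec:ssb} we turn to the superfluid phase, and Sect.~\ref{sec:crit} deals with the critical region. Sect.~\ref{sec:concl} lists what remains open. Three technical steps are carried out in Apps.~\ref{app:LY}--\ref{app:bog}.

\section{Effective potential and correlation inequalities}
\label{sec:method}

\subsection{Microscopic model}

We use units $\hbar=k_{\text B}=2M=1$, with $M$ the atom mass. The model is regularized on a periodic cubic lattice with unit spacing, odd side length and volume $V$. The Hamiltonian, including the chemical potential, is
\begin{align}
H={}&\sum_{\sigma=1,2}\psi_\sigma^\dagger(-\nabla^2-\mu)\psi_\sigma+\varphi^\dagger\Omega\,\varphi\nonumber\\
&-h_\varphi\sum_x\big(\varphi_x^\dagger P_x+P_x^\dagger\varphi_x\big).
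\label{H}
\end{align}
Here $\nabla^2$ is the lattice Laplacian, $P_x=\psi_{2x}\psi_{1x}$, and $\Omega=-\nabla^2/2+\nu-2\mu$. The Yukawa coupling $h_\varphi\ge0$ is arbitrary. We write $N_x=\sum_\sigma\psi^\dagger_{\sigma x}\psi_{\sigma x}+2\varphi^\dagger_x\varphi_x$ for the atom number on a site, $n=\langle N_x\rangle$ for the density, and $\TF=(3\pi^2n)^{2/3}$. The temperature $T=1/\beta$ is always nonzero.

We assume
\begin{equation}
\nu-2\mu>0,
\label{stab}
\end{equation}
without which the partition function does not exist. The bare detuning $\nu$ contains a positive counterterm that is linear in the cutoff \cite{DFGPW}. Hence Eq.~\eqref{stab} holds for any scattering length, resonance width and chemical potential once the cutoff is large enough. The spectrum of $\Omega$ is bounded by $\Omega_+=\nu-2\mu+6$.

\subsection{Effective potential and renormalized couplings}

We add a uniform source $j\ge0$,
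\begin{equation}
H_j=H-j\sum_x(\varphi_x+\varphi_x^\dagger),
\end{equation}
and define the pressure $p(j)=(T/V)\ln\Tr e^{-\beta H_j}$. It is convex in $j$, and the order parameter is $\bar\varphi=\langle\varphi_x\rangle=p'(j)/2$. The effective potential is the Legendre transform
\begin{equation}
U(\bar\rho)=2j\bar\varphi-p(j),\qquad\bar\rho=\bar\varphi^2,\qquad U'=j/\bar\varphi .
\end{equation}

Phase fluctuations are described by the commuting Hermitian operators $Y_x=i(\varphi_x^\dagger-\varphi_x)$. Their static correlation function is
\begin{align}
\mathcal C(x)&=\frac12\int_0^\beta d\tau\,\langle Y_x(\tau);Y_0\rangle\nonumber\\
&=\int_0^\beta d\tau\,\big[\langle\varphi_x(\tau);\varphi_0^\dagger\rangle-\langle\varphi_x(\tau);\varphi_0\rangle\big].
\label{C}
\end{align}
A semicolon denotes a connected, time-ordered expectation value. Let $\chi_q$ be the Fourier transform of $\mathcal C$, and let $\chi=\chi_{q=0}$. The $U(1)$ symmetry gives $\chi=\bar\varphi/j=1/U'$. The correlation length is defined by the second moment,
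\begin{equation}
\xi^2=\frac1{6\chi}\sum_x x^2\,\mathcal C(x),
\end{equation}
with distances measured on the torus.

The gradient coefficient in $\chi_q^{-1}=U'+A_\varphi q^2/2+\dots$ is then $A_\varphi=2\xi^2/\chi$. With the normalization of Ref.~\cite{DFGPW}, the renormalized quantities are
\begin{equation}
\rho=A_\varphi\bar\rho,\qquad m_\varphi^2=\frac{U'}{A_\varphi}=\frac1{2\xi^2},\qquad\lambda_\varphi=\frac{U''}{A_\varphi^2}.
\label{ren}
\end{equation}
Here these are definitions in terms of exact correlation functions. No derivative expansion is made.

\subsection{Lee-Yang property}

Let $f_a$ and $g_b$ be finitely many nonnegative source profiles on the lattice and in Euclidean time. They may be concentrated at single points, as long as no $f_a$ and $g_b$ are concentrated at the same time. We write $\varphi^\dagger[f]=\sum_x\int d\tau f(x,\tau)\varphi_x^\dagger(\tau)$, and similarly $\varphi[g]$. With the expectation value taken at $j=0$, set
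\begin{equation}
F(z,w)=\Big\langle\mathcal T\exp\Big(\sum_az_a\varphi^\dagger[f_a]+\sum_bw_b\varphi[g_b]\Big)\Big\rangle .
\end{equation}
The following statement is proved in App.~\ref{app:LY}.

\emph{$F$ is entire, has nonnegative Taylor coefficients, and obeys $|F|\le e^{C(1+|z||w|)}$ for some $C$. Each monomial has the same degree in $z$ as in $w$. Moreover, $F$ is a locally uniform limit of polynomials that have no zeros when all $z_a$ and $w_b$ have positive real part.}

By Hurwitz's theorem $F$ itself has no zeros in that domain. This fixes the signs of the connected two-point functions.

\emph{For all real sources for which $F\neq0$, and for any two points,}
\begin{equation}
\langle\varphi^\dagger;\varphi^\dagger\rangle\le0,\qquad\langle\varphi;\varphi\rangle\le0,\qquad\langle\varphi;\varphi^\dagger\rangle\ge0 .
\label{signs}
\end{equation}

These are the Rayleigh inequalities for real stable polynomials \cite{Branden}, and we recall the argument. By the equal-degree property, $Q(z,w)=F(z,-w)=F(-iz,-iw)$. Hence $Q$ is real on real arguments, and it is a limit of polynomials without zeros when all variables lie in the upper half plane. Factorizing these polynomials in one variable gives $\operatorname{Im}\partial_a\ln Q\le0$ there, where $\partial_a$ refers to any of the variables. By continuity this also holds on the boundary, wherever $Q\ne0$. Start from a real point and give the variable $b$ a small positive imaginary part. This yields $\partial_a\partial_b\ln Q\le0$, which is Eq.~\eqref{signs}. Real sources of either sign are covered, since they are real combinations of nonnegative profiles.

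Eq.~\eqref{signs} has two direct consequences. The first is $\mathcal C(x)\ge0$. With $1-\cos s\le s^2/2$ and cubic symmetry, this gives
\begin{equation}
\chi_q\ge\chi\,(1-q^2\xi^2).
\label{chiq}
\end{equation}
The second is $j\,d\chi/dj=2\sum_x\int d\tau\,\langle\varphi_x(\tau);\varphi_0\rangle\le0$. Thus $p$ is a concave function of $j^2$, and $U$ is convex in $\bar\rho$.

\subsection{Four-point vertex}

At $j=0$ let $G_{31}=\langle\mathcal T\varphi(3)\varphi^\dagger(1)\rangle\ge0$, where the numbers label points in space and time. We define minus the connected four-point function,
\begin{align}
\Lambda(1,2;3,4)={}&G_{31}G_{42}+G_{41}G_{32}\nonumber\\
&-\langle\mathcal T\varphi(3)\varphi(4)\varphi^\dagger(1)\varphi^\dagger(2)\rangle .
\label{Lambda}
\end{align}
An argument replaced by a function is integrated against that function.

\emph{For all real $f$ and $g$,}
\begin{equation}
\Lambda(1,2;g,g)\ge0,\qquad\Lambda(f,f;3,4)\ge0 .
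\label{psd}
\end{equation}
\emph{Furthermore, the vertex is bounded by the propagator,}
\begin{equation}
|\Lambda(1,2;3,4)|\le2\sqrt{G_{31}G_{32}G_{41}G_{42}}\,.
\label{vertex}
\end{equation}

To see this, switch on a source $g$ for $\varphi$ and none for $\varphi^\dagger$. The equal-degree property gives $F=1$ and, exactly, $\langle\varphi^\dagger(1);\varphi^\dagger(2)\rangle=-\frac12\Lambda(1,2;g,g)$. The first inequality in Eq.~\eqref{psd} now follows from Eq.~\eqref{signs}. The second is obtained in the same way.

For fixed points $1$ and $2$, the kernel $\Lambda$ is therefore positive semidefinite in its last two arguments, so that
\begin{equation}
\Lambda(1,2;3,4)^2\le\Lambda(1,2;3,3)\,\Lambda(1,2;4,4).
\end{equation}
The expectation value in Eq.~\eqref{Lambda} is a Taylor coefficient of $F$ and hence nonnegative. This gives $\Lambda(1,2;3,3)\le2G_{31}G_{32}$, and likewise for the point $4$. Eq.~\eqref{vertex} follows. Related inequalities for the coefficients of stable polynomials appear in Ref.~\cite{Branden}.

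\section{Boson self-interaction in the symmetric phase}
\label{sec:sym}

In this section the couplings refer to $j=0$ and a finite volume. The bounds do not depend on $V$ and carry over to infinite volume. Let $\hat\Lambda=(T/V)\Lambda(\one,\one;\one,\one)$, where $\one$ is the constant function. Then $p(j)=p(0)+\chi j^2-\hat\Lambda j^4/4+\dots$, so that $U''(0)=\hat\Lambda/(2\chi^4)$ and
\begin{equation}
\lambda_\varphi=\frac{\hat\Lambda}{8\chi^2\xi^4}.
\label{lamLam}
\end{equation}

\subsection{Upper bound}

\emph{For all values of $T$, $\mu$, $\nu$ and $h_\varphi$ that obey Eq.~\eqref{stab},}
\begin{equation}
0\le\lambda_\varphi T\xi\le8\sqrt2\,\pi^2\Big(1+\frac1{24\xi^2}\Big)^{3/2}.
\label{upper}
\end{equation}

Positivity follows from Eq.~\eqref{psd}. For the upper bound we integrate Eq.~\eqref{vertex} over the four times. The Cauchy-Schwarz inequality, applied to the factors $\sqrt{G_{31}G_{42}}$ and $\sqrt{G_{32}G_{41}}$, bounds the result by
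\begin{equation}
2\beta^2s(x_3-x_1)\,s(x_4-x_2)\,s(x_3-x_2)\,s(x_4-x_1),
\end{equation}
where $s=\sqrt{\mathcal C}$. We next sum over positions and use Young's inequality $\|s*s\|_2\le\|s\|_{4/3}^2$. This gives
\begin{equation}
T\hat\Lambda\le2\sum_x(s*s)(x)^2\le2\Big(\sum_x\mathcal C(x)^{2/3}\Big)^3 .
\label{young}
\end{equation}

It remains to bound the last sum by the second moment. Extend $\mathcal C$ to a function on $\mathbb R^3$ that is constant on the unit cube around each site of the box and zero outside. Its integral is $\chi$. Its second moment is $6\chi\xi_*^2$, where $\xi_*^2=\xi^2+1/24$. For the weight $W=1+x^2/(2\xi_*^2)$ one has
\begin{equation}
\int\mathcal C\,W=4\chi,\qquad\int W^{-2}=\pi^2(2\xi_*^2)^{3/2}.
\end{equation}
H\"older's inequality, $(\int\mathcal C^{2/3})^3\le(\int\mathcal CW)^2\int W^{-2}$, then yields
\begin{equation}
\Big(\sum_x\mathcal C(x)^{2/3}\Big)^3\le32\sqrt2\,\pi^2\chi^2\xi_*^3 .
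\label{carlson}
\end{equation}
Eqs.~\eqref{lamLam}, \eqref{young} and \eqref{carlson} combine to Eq.~\eqref{upper}.

The product $\lambda_\varphi T\xi$ is dimensionless, and the lattice spacing enters only through its ratio to $\xi$. In any continuum limit, the broad-resonance limit included, we therefore have
\begin{equation}
0\le\lambda_\varphi\le\frac{8\sqrt2\,\pi^2}{T\xi}=\frac{16\pi^2m_\varphi}{T}.
\label{cont}
\end{equation}
The in-medium scattering length of the molecules is $a_{\text M}=\lambda_\varphi/(4\pi)$. It is never negative and never exceeds $2\sqrt2\pi/(T\xi)$.

\subsection{Lower bound}

A very small $\lambda_\varphi$ would let a source build up a large condensate. The phase stiffness of that condensate would then exceed what the available atoms can supply. This idea leads to the following bound.

\emph{Let $q\ne0$ be a lattice momentum along an axis. Set $\delta\chi=\chi-\chi_q$ and $\delta\mu=\sinh^2(q/4)$, and assume that Eq.~\eqref{stab} holds at $\mu+\delta\mu$. Let $\bar n$ be such that the density does not exceed $\bar n$ at chemical potential $\mu+\delta\mu$ and source $j=(16\,\delta\mu\,\bar n/\delta\chi)^{1/2}$. Then}
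\begin{equation}
\lambda_\varphi\ge\frac{(\delta\chi/\chi)^2}{512\,e^2\,\bar n\,\delta\mu\,\xi^4}.
\label{lower}
\end{equation}

For the proof we put $\theta_x=\frac12\cos(q\cdot x)$ and use the static profiles $f=e^\theta$ and $g=e^{-\theta}$. Define
\begin{equation}
p_\theta(j)=p(0)+\frac TV\ln F(j,j).
\end{equation}
We bound $p_\theta$ from both sides.

The function $F(t,1)=F(\sqrt t,\sqrt t)$ is entire in $t$, of order at most one, and its zeros $-t_i$ lie on the negative axis. By Hadamard's factorization, the third derivative of its logarithm is $2\sum_i(t+t_i)^{-3}$, which is nonnegative for $t\ge0$. Its logarithm thus lies above the second-order Taylor polynomial,
\begin{equation}
p_\theta(j)\ge p(0)+\chi_\theta j^2-\frac{T}{4V}\Lambda(f,f;g,g)\,j^4 .
\label{taylor}
\end{equation}
Since $\mathcal C$ is even and nonnegative, the quadratic coefficient obeys
\begin{equation}
\chi_\theta=\frac1V\sum_{x,y}\mathcal C(x-y)\cosh(\theta_x-\theta_y)\ge\chi+\frac{\delta\chi}8 .
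\end{equation}
Here we used $\cosh s\ge1+s^2/2$ and $V^{-1}\sum_x(\theta_x-\theta_{x+y})^2=(1-\cos q\cdot y)/4$. For the quartic coefficient we apply Eq.~\eqref{psd} twice, with $0<f,g\le e^{1/2}$:
\begin{equation}
\Lambda(f,f;g,g)\le e\,\Lambda(\one,\one;g,g)\le e^2\Lambda(\one,\one;\one,\one).
\end{equation}

On the other side, $\theta$ can be removed from the sources by an imaginary gauge transformation. App.~\ref{app:trace} shows that $p_\theta(j)$ is then at most the pressure for the uniform source $j$ at chemical potential $\mu+\delta\mu$. Convexity in $\mu$ and concavity in $j^2$ give
\begin{equation}
p_\theta(j)\le p(j)+\delta\mu\,\bar n\le p(0)+\chi j^2+\delta\mu\,\bar n .
\end{equation}
Comparison with Eq.~\eqref{taylor} shows that
\begin{equation}
\frac{\delta\chi}8j^2-\frac{e^2}4\hat\Lambda j^4\le\delta\mu\,\bar n .
\end{equation}
Inserting $j^2=16\,\delta\mu\,\bar n/\delta\chi$ we find $\hat\Lambda\ge\delta\chi^2/(64e^2\delta\mu\,\bar n)$. Together with Eq.~\eqref{lamLam} this is Eq.~\eqref{lower}.

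\section{Superfluid phase}
\label{sec:ssb}

\subsection{Fluctuation inequality}

We now compare two equilibrium states that differ only in their sources, $0<j_1<j_2$. The curvature of the pressure between them is measured by
\begin{equation}
B=p(j_2)-p(j_1)-2\bar\varphi_1(j_2-j_1).
\end{equation}
Let $\Phi(s)=\frac12(s-1-\ln s)$ for $s>1$ and $\Phi(s)=0$ otherwise. We also set $c_0=\beta^2\Omega_+/12$.

\emph{In every finite volume,}
\begin{equation}
B\ge\frac TV\sum_q\Phi\Big(\frac{\chi_q(j_1)}{\chi(j_2)+c_0}\Big).
\label{master}
\end{equation}

The right-hand side has the form of a one-loop contribution from the phase modes, evaluated with exact susceptibilities. For the proof we note that $\beta VB$ is the relative entropy of the first state with respect to the second. We show that the phase fluctuations in these two states are different enough to make this entropy large.

We begin with a Gaussian bound for the second state, in the spirit of Ref.~\cite{Newman}. Let $\eta_x$ be real, and write $j=j_2$ for the moment. In App.~\ref{app:trace} we derive
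\begin{equation}
\Tr\big(e^{-\beta H_j}e^{\eta\cdot Y}\big)\le e^{Tc_0|\eta|^2}\,\Tr e^{-\beta H_j+\eta\cdot Y}.
\label{static}
\end{equation}
The trace on the right has static sources $j+iT\eta_x$ for $\varphi^\dagger_x$ and $j-iT\eta_x$ for $\varphi_x$. Denote the trace with static sources $J$ and $\bar J$ by $Z[J,\bar J]$, and let $r_x=(j^2+T^2\eta_x^2)^{1/2}$. The Taylor series of $Z$ has nonnegative coefficients and equal degrees in $J$ and $\bar J$. The triangle and Cauchy-Schwarz inequalities therefore give
\begin{align}
Z[j+iT\eta,\,j-iT\eta]&\le Z[r,r]\nonumber\\
&\le\sqrt{Z[r^2/j,\,j]\;Z[j,\,r^2/j]}\,.
\end{align}
By Eq.~\eqref{signs}, $\ln Z$ is concave along the straight line from $[j,j]$ to $[r^2/j,j]$. It lies below its tangent,
\begin{equation}
\ln\frac{Z[r^2/j,\,j]}{Z[j,j]}\le\beta\bar\varphi\sum_x\frac{T^2\eta_x^2}{j}=T\chi|\eta|^2 .
\end{equation}
The same holds for the other factor. Altogether,
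\begin{equation}
\langle e^{\eta\cdot Y}\rangle_2\le e^{v|\eta|^2/2},\qquad v=2T\,[\chi(j_2)+c_0].
\label{subg}
\end{equation}

Next let $Y_q$ be the components of $Y$ in a real orthonormal basis of sine and cosine waves. In the first state, the equal-time variance is at least the time-averaged one \cite{DLS},
\begin{equation}
\langle Y_q^2\rangle_1\ge v_q,\qquad v_q=2T\chi_q(j_1).
\end{equation}
Consider $\mathcal O=\frac12\sum_qK_qY_q^2$ with $0\le K_q<1/v$. The $Y_q$ commute, so $e^{\mathcal O}$ is a Gaussian average of $e^{\eta\cdot Y}$. Eq.~\eqref{subg} then implies $\langle e^{\mathcal O}\rangle_2\le\prod_q(1-K_qv)^{-1/2}$.

The Gibbs variational principle and the Golden-Thompson inequality bound the relative entropy from below,
\begin{align}
\beta VB&\ge\langle\mathcal O\rangle_1-\ln\langle e^{\mathcal O}\rangle_2\nonumber\\
&\ge\frac12\sum_q\big[K_qv_q+\ln(1-K_qv)\big].
\end{align}
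We choose $K_q=1/v-1/v_q$ if $v_q>v$ and $K_q=0$ otherwise. This gives Eq.~\eqref{master}.

\subsection{Shape of the effective potential}

We now pass to infinite volume. The limiting pressure is convex in $j$ and concave in $j^2$. It is therefore differentiable for $j>0$, and $\bar\varphi(j)$ converges. The superfluid phase is characterized by $\bar\varphi_0=\lim_{j\downarrow0}\bar\varphi(j)>0$, and we write $\bar\rho_0=\bar\varphi_0^2$. In this subsection $n$ is the right derivative of $p$ with respect to $\mu$ at $j=0$. By convexity it bounds the densities that are reached as $j\downarrow0$.

\emph{At every point of the superfluid phase with $T>0$,}
\begin{equation}
\limsup_{\bar\rho\downarrow\bar\rho_0}\frac{U(\bar\rho)-U(\bar\rho_0)}{(\bar\rho/\bar\rho_0-1)^3}\le\frac{n\TF^3}{48\,T^2}.
\label{cubic}
\end{equation}

We start from Bogoliubov's inequality, which is recalled in App.~\ref{app:bog}:
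\begin{equation}
\chi_q\ge\frac{\bar\varphi^2}{j\bar\varphi+nq^2/4}.
\label{bog}
\end{equation}
Insert it for the first state in Eq.~\eqref{master}. Then take $V\to\infty$ and $j_1\downarrow0$, using Fatou's lemma, and write $j$ for $j_2$. The result is
\begin{equation}
p(j)-p(0)-2\bar\varphi_0j\ge T\!\int\!\frac{d^3q}{(2\pi)^3}\,\Phi\Big(\frac{\kappa^2}{q^2}\Big)=\frac{T\kappa^3}{9\pi^2},
\label{sing}
\end{equation}
where
\begin{equation}
\kappa^2=\frac{4\bar\varphi_0^2}{n\,(\bar\varphi/j+c_0)}.
\end{equation}
We have taken $j$ small enough that $\kappa\le\pi$, and used $\int_0^1du\,(1-u^2+2u^2\ln u)=4/9$.

For $j\to0$ the constant $c_0$ drops out. The right-hand side of Eq.~\eqref{sing} becomes $\alpha j^{3/2}(1+o(1))$, with
\begin{equation}
\alpha=\frac{8T}{9\pi^2}\Big(\frac{\bar\varphi_0}{n}\Big)^{3/2}.
\end{equation}
In particular $\delta=\bar\varphi(j)-\bar\varphi_0$ is positive, and $\delta\to0$ is equivalent to $j\to0$. For any $\alpha'<\alpha$ and small $\delta$,
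\begin{equation}
U(\bar\rho)-U(\bar\rho_0)\le2j\delta-\alpha'j^{3/2}\le\frac{32\,\delta^3}{27\,\alpha'^2},
\end{equation}
where the last step maximizes over $j$. Finally we insert $\delta/\bar\varphi_0\simeq\frac12(\bar\rho/\bar\rho_0-1)$ and $\TF^3=9\pi^4n^2$. This proves Eq.~\eqref{cubic}.

Since $U$ is convex, Eq.~\eqref{cubic} implies $U''(\bar\rho_0)=0$. The exact quartic coupling and the mass $2\bar\rho_0U''$ of the radial mode thus vanish in the whole superfluid phase at $T>0$. Equivalently, the longitudinal response $(\bar\varphi-\bar\varphi_0)/j$ diverges at least like $j^{-1/2}$. The finite values of $\lambda_\varphi$ and of the radial correlation length reported in Ref.~\cite{DFGPW} for $0<T<\Tc$ cannot belong to the exact infinite-volume potential. They can only describe the system at a nonzero infrared scale.

Eq.~\eqref{cubic} may be compared with the non-rigorous spin-wave result \cite{PP}. There the left-hand side of Eq.~\eqref{sing} behaves as $T\kappa_s^3/(12\pi)$, with $\kappa_s^2=4\bar\varphi_0j/n_s$ and $n_s$ the superfluid density. The predicted cubic coefficient is
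\begin{equation}
\Big(\frac{n_s}n\Big)^3\frac{n\TF^3}{27\pi^2T^2}.
\end{equation}
Our bound has the same power of $\bar\rho-\bar\rho_0$. At low temperature, where $n_s\simeq n$, it also has the same dependence on $n$ and $T$. Its coefficient is then larger by the factor $9\pi^2/16\approx5.6$.

\section{Long-range physics close to the phase transition}
\label{sec:crit}

\subsection{Approach from the symmetric phase}

We first note that a diverging susceptibility forces a diverging correlation length. The kernel $\mathcal C$ is positive definite, so $\mathcal C(x)\le\mathcal C(0)\le\beta\langle Y_0^2\rangle/2\le\beta(n+1)$. Eq.~\eqref{carlson} holds for any $j$ and gives
\begin{equation}
\chi\le32\sqrt2\,\pi^2\beta\,(n+1)\,\xi_*^3 .
\label{chixi}
\end{equation}
By Eq.~\eqref{upper}, $\lambda_\varphi$ therefore tends to zero, at least like $1/\xi$, whenever $\chi$ or $\xi$ diverges at $\Tc>0$. This includes the unitarity limit.

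Eq.~\eqref{cont} is also an exact Ginzburg criterion. An approximation that keeps $\lambda_\varphi$ at a finite value must fail once $\xi$ exceeds $8\sqrt2\pi^2/(T\lambda_\varphi)$. In terms of exponents, suppose that $\chi\sim t^{-\gamma}$, $\hat\Lambda\sim t^{-\gamma_4}$ and $\xi\sim t^{-\nu_\xi}$ for $t=T-\Tc\downarrow0$. Then
\begin{equation}
\gamma_4\le2\gamma+3\nu_\xi .
\label{expo}
\end{equation}
This is Schrader's inequality \cite{Schrader}, now for the Fermi gas. The Landau values $\gamma=1$, $\nu_\xi=1/2$ and $\gamma_4=4$ violate it, however weak the attraction is.

For the lower bound we choose $q\simeq1/\xi$. We make one assumption on the line shape, namely $\chi_q/\chi\le c$ with a fixed $c<1$. The Ornstein-Zernike form gives $c=1/2$. As $\xi\to\infty$, both $\delta\mu$ and the source in the hypothesis of Eq.~\eqref{lower} tend to zero. By convexity in $\mu$, any $\bar n$ above the right derivative $\partial p/\partial\mu$ at the critical point is then admissible in infinite volume. Up to corrections that vanish at $\Tc$,
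\begin{equation}
\frac{(1-c)^2}{32e^2\,\bar n\,\xi^2}\le\lambda_\varphi\le\frac{8\sqrt2\,\pi^2}{T\xi}.
\end{equation}
Under this assumption Eq.~\eqref{expo} is complemented by $\gamma_4\ge2\gamma+2\nu_\xi$.

The upper bound has the power expected from the $O(2)$ fixed point, but its constant is far from optimal. The fixed-point coupling $g^*\approx21.1$ \cite{PV} corresponds to $\lambda_\varphi T\xi=g^*/12\approx1.8$, whereas $8\sqrt2\pi^2\approx112$.

\subsection{Critical region at nonzero order parameter}

Eq.~\eqref{master} extends the bound of order $1/(T\xi)$ to states with $\bar\varphi\ne0$, on both sides of $\Tc$. We work in infinite volume and take a source $j_1>0$. The quantities $\chi$, $\xi$ and $A_\varphi$ refer to this source, with $\xi$ a finite limit of the finite-volume lengths. We assume
\begin{equation}
\xi\ge1,\qquad\chi\ge24c_0,\qquad\chi>\frac8{\nu-2\mu}.
\label{cond}
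\end{equation}
These conditions hold for small $j_1$ at a critical point with infinite susceptibility, and throughout the superfluid phase. In both cases $\chi\to\infty$ for $j_1\to0$, and hence $\xi\to\infty$ by Eq.~\eqref{chixi}.

The field equation $(\nu-2\mu)\bar\varphi=j+h_\varphi\langle P_x\rangle$ shows that $\chi(j)\to1/(\nu-2\mu)$ for large $j$. There is thus a source $j_2>j_1$ with $U'_2=8U'_1$. We average the self-interaction over the corresponding range of $\bar\rho$,
\begin{equation}
\lambda_\varphi^{\text{av}}=\frac{U'_2-U'_1}{A_\varphi^2(\bar\rho_2-\bar\rho_1)}=\frac{7}{2\xi^2\,\delta\rho},
\label{av}
\end{equation}
where $\delta\rho=A_\varphi(\bar\rho_2-\bar\rho_1)$.

\emph{Under the conditions \eqref{cond},}
\begin{equation}
\delta\rho\ge\frac{T}{3000\,\xi},\qquad0<\lambda^{\text{av}}_\varphi\,T\xi\le1.05\times10^4 .
\label{secant}
\end{equation}

Indeed, $\chi(j_2)+c_0\le\chi/6$. By Eq.~\eqref{chiq}, the argument of $\Phi$ in Eq.~\eqref{master} is then at least $3$ in the ball $q^2\le1/(2\xi^2)$. Keeping only these modes,
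\begin{equation}
B\ge\frac{T\,\Phi(3)}{12\sqrt2\,\pi^2\xi^3}\ge\frac{T}{372\,\xi^3}.
\end{equation}
On the other hand, convexity of $p$ gives
\begin{equation}
B\le2(\bar\varphi_2-\bar\varphi_1)j_2\le2(\bar\rho_2-\bar\rho_1)U'_2=\frac{8\,\delta\rho}{\xi^2}.
\end{equation}
These two inequalities and Eq.~\eqref{av} prove Eq.~\eqref{secant}. We have not tried to optimize the constants.

We can eliminate $\xi$ in favor of the gap parameter $\Delta=h_\varphi\bar\varphi_2$. Eq.~\eqref{av} and the first bound in Eq.~\eqref{secant} give, with a numerical constant $C'$,
\begin{equation}
\lambda^{\text{av}}_\varphi\le C'\,\frac{\delta\rho}{T^2}\le C'\,\frac{A_\varphi\Delta^2}{h_\varphi^2T^2}.
\end{equation}
When the infrared fluctuations are cut off by a source, the self-interaction therefore vanishes at least like $A_\varphi\Delta^2$. For comparison, the truncated flow of Ref.~\cite{DFGPW}, evaluated without a source, gave an almost linear law, $\lambda_\varphi\sim\Delta^{0.98}$.

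\section{Conclusion}
\label{sec:concl}

We have shown that the self-interaction of the composite bosons is nonnegative and limited by the temperature and the correlation length alone. This holds over the entire BCS-BEC crossover. The vanishing of $\lambda_\varphi$ at a continuous transition, found in Ref.~\cite{DFGPW} within a truncation, is thus an exact property of the model. Below $\Tc$ the exact effective potential is flatter than any parabola in $\bar\rho-\bar\rho_0$, and it obeys a cubic bound that involves only $n$ and $T$.

The bounds can serve as checks on flow equations. The proof of Eq.~\eqref{upper} is unchanged if a real, spin-independent and cubic-symmetric regulator is added to the fermion dispersion, and a mass term $k^2$ to the bosons. The exact flow with such regulators obeys Eq.~\eqref{upper} at every scale $k$ in the symmetric regime, with $\xi$ the regulated correlation length. General momentum-dependent boson regulators are not covered, since they can spoil the positivity of the free propagator.

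Several questions are not settled here. We have not proved that a superfluid phase exists or that the transition is continuous. The bounds apply to whichever phase is realized, and the statements about $\Tc$ assume a diverging susceptibility or correlation length. The limit $j\to0$ in Eq.~\eqref{cubic} is taken at fixed ultraviolet cutoff, although the resulting bound does not depend on that cutoff. Our lower bound scales as $\xi^{-2}$ rather than $\xi^{-1}$. A proof that $\lambda_\varphi T\xi$ stays away from zero at $\Tc$, which would establish hyperscaling for the Fermi gas, requires a further idea.

\appendix

\section{Zeros of the partition function}
\label{app:LY}

Let $\mathcal L$ consist of the zero function and all locally uniform limits of polynomials that do not vanish when every variable has positive real part. This class is closed under products, under locally uniform limits, and under setting a variable to zero.

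We use the following result of Lieb and Sokal \cite{LS}. If two polynomials $R$ and $Q$ have no zeros in this domain, then $R(\partial)Q$ has none there or vanishes identically. The polynomial $1+cuv$ with $c\ge0$ has no zeros in the domain. Hence $e^{cuv}\in\mathcal L$, and the operator $1+c\,\partial_u\partial_v$ maps $\mathcal L$ into itself.

We first consider free fermions. Insert $P^\dagger$ at points labeled by $i$, and $P$ at points labeled by $k$, with the two types at different times. Let $\mathsf g_{ki}=\langle\mathcal T\psi_\sigma(k)\psi_\sigma^\dagger(i)\rangle_0$. This matrix is real and the same for both species. By Wick's theorem, a product of equally many $P$ and $P^\dagger$ has as expectation value the square of the corresponding minor of $\mathsf g$. All other products have expectation value zero. The Cauchy-Binet formula gives
\begin{align}
F_\psi&=\Big\langle\mathcal T\prod_i(1+s_iP_i^\dagger)\prod_k(1+\bar s_kP_k)\Big\rangle_0\nonumber\\
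&=\det\big(1+\bar S\,\mathsf g\,S\,\mathsf g^T\big)\nonumber\\
&=\det S\,\det\bar S\,\det\begin{pmatrix}\bar S^{-1}&\mathsf g\\-\mathsf g^T&S^{-1}\end{pmatrix},
\end{align}
where $S=\operatorname{diag}(s_i)$ and $\bar S=\operatorname{diag}(\bar s_k)$. If all $s_i$ and $\bar s_k$ have positive real part, the last matrix has a positive definite Hermitian part and is invertible. Thus $F_\psi\in\mathcal L$.

The free molecule propagator for $0<\tau<\beta$ is
\begin{equation}
D(\tau)=\sum_{l\ge0}e^{-(\tau+l\beta)\Omega}.
\end{equation}
Its matrix elements are nonnegative, since the off-diagonal elements of $-\Omega$ are. By Eq.~\eqref{stab} they are bounded by a constant $D_0$.

We add sources $\bar u_i$ for $\varphi$ at the points $i$, and $u_k$ for $\varphi^\dagger$ at the points $k$. The free generating function $F_\varphi(z,w,u,\bar u)$ is the exponential of a form that is bilinear in $(z,u)$ and $(w,\bar u)$. Its coefficients are nonnegative, so $F_\varphi\in\mathcal L$.

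Now divide the time interval into steps of length $\epsilon$. For each site and step, place one point $i$ and one point $k$ at two different times within the step. The function
\begin{align}
F_\epsilon(z,w)={}&\prod_i(1+\epsilon h_\varphi\partial_{s_i}\partial_{\bar u_i})\nonumber\\
&\times\prod_k(1+\epsilon h_\varphi\partial_{\bar s_k}\partial_{u_k})\,F_\psi F_\varphi\Big|_{s=\bar s=u=\bar u=0}
\end{align}
belongs to $\mathcal L$. It has nonnegative Taylor coefficients and equal degrees in $z$ and $w$, and $F_\epsilon(0,0)\ge1$. Its expansion in $h_\varphi$ is a Riemann sum for the Dyson series of the model \eqref{H}.

Consider a term with $l$ Yukawa vertices of each kind and $m$ sources of each kind. Its fermionic factor is at most one, because $\|P_x\|=1$. Its bosonic factor is a permanent, which is bounded by $(l+m)!\,D_0^{l+m}\le l!\,m!\,(2D_0)^{l+m}$. The sum of these terms is therefore at most
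\begin{equation}
\frac{[2D_0(h_\varphi\beta V)^2]^l}{l!}\;\frac{(C|z||w|)^m}{m!},
\end{equation}
with $C$ independent of $\epsilon$. By dominated convergence, $F_\epsilon(z,w)/F_\epsilon(0,0)$ tends to $F(z,w)$ locally uniformly. All the properties stated in Sect.~\ref{sec:method} follow.

\section{Trace inequalities}
\label{app:trace}

Let $K_0$ and $K_1(\tau)$ be Hermitian, and let $c(\tau)$ be a real number. Then
\begin{equation}
\Big|\Tr\mathcal Te^{-\int_0^\beta d\tau\,[K_0+iK_1(\tau)-c(\tau)]}\Big|\le e^{\int_0^\beta d\tau\,c}\;\Tr e^{-\beta K_0}.
\label{holder}
\end{equation}
In a Trotter product with $N$ steps the factors containing $K_1$ are unitary. H\"older's inequality bounds the trace of the operator product by $\|e^{-\beta K_0/N}\|_N^N=\Tr e^{-\beta K_0}$, which proves Eq.~\eqref{holder}. In the two applications below one may first cut off the molecule number, so that all operators are matrices. The cutoff can then be removed because of Eq.~\eqref{stab}.

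\subsection{Imaginary gauge transformation}

This step follows the method of Koma and Tasaki \cite{KT}. The function $p_\theta(j)$ is the pressure for the operator
\begin{equation}
H-j\sum_x\big(e^{\theta_x}\varphi_x^\dagger+e^{-\theta_x}\varphi_x\big).
\end{equation}
A similarity transformation with $\exp(\frac12\sum_x\theta_xN_x)$ makes the source uniform and leaves the Yukawa term unchanged. On a bond with $d=\theta_x-\theta_y$, it multiplies the hopping amplitudes by $e^{\pm d/2}$ for atoms and by $e^{\pm d}$ for molecules. In the Hermitian part $K_0$ these factors become $\cosh(d/2)$ and $\cosh d$.

Only two bonds per site have $d\neq0$, and $|d|\le|q|/2$. We use $b_x^\dagger b_y+b_y^\dagger b_x\le b_x^\dagger b_x+b_y^\dagger b_y$ for each species. It follows that $K_0$ is bounded below by $H_j$ with the energy of each atom lowered by
\begin{equation}
2\cosh(q/4)-2\le\delta\mu,
\end{equation}
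and that of each molecule lowered by $\cosh(q/2)-1=2\,\delta\mu$. Thus $K_0\ge H_j-\delta\mu\sum_xN_x$. Eq.~\eqref{holder} gives the bound on $p_\theta$ used in Sect.~\ref{sec:sym}.

\subsection{Imaginary shift of the molecular field}

For real $a_x$, conjugation with $e^{a\cdot Y}$ shifts both $\varphi_x$ and $\varphi_x^\dagger$ by $-ia_x$. Hence
\begin{equation}
e^{a\cdot Y}H_j\,e^{-a\cdot Y}=H_j+iK_1-a\cdot\Omega a,
\end{equation}
with the Hermitian operator
\begin{equation}
K_1=-a\cdot\big[\Omega(\varphi+\varphi^\dagger)-h_\varphi(P+P^\dagger)-2j\big].
\end{equation}
We choose $a(\tau)=(T\tau-\frac12)\eta$ and define
\begin{equation}
\mathcal U(\tau)=e^{a(\tau)\cdot Y}e^{-\tau H_j}e^{-a(0)\cdot Y}.
\end{equation}
Then $\mathcal U(0)=1$, $\Tr\mathcal U(\beta)=\Tr(e^{-\beta H_j}e^{\eta\cdot Y})$, and
\begin{equation}
-\partial_\tau\mathcal U=\big[H_j-T\eta\cdot Y+iK_1(\tau)-a\cdot\Omega a\big]\,\mathcal U .
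\end{equation}
We apply Eq.~\eqref{holder} with $K_0=H_j-T\eta\cdot Y$. Since
\begin{equation}
\int_0^\beta d\tau\,a\cdot\Omega a=\frac\beta{12}\,\eta\cdot\Omega\eta\le Tc_0|\eta|^2,
\end{equation}
this gives Eq.~\eqref{static}.

\section{Bogoliubov inequality}
\label{app:bog}

Let $u_x$ be a normalized real wave with momentum $q$. Set $Q=\sum_xu_xN_x$ and $Y_q=\sum_xu_xY_x$. The Cauchy-Schwarz inequality for the time-integrated correlation function \cite{DLS} reads
\begin{equation}
|\langle[Q,Y_q]\rangle|^2\le2\chi_q\,\langle[Q,[H_j,Q]]\rangle .
\end{equation}
The left-hand side equals $16\bar\varphi^2$.

The Yukawa term commutes with $Q$, and the source term contributes $8j\bar\varphi$ to the double commutator. A species with hopping amplitude $t_b$, atom number $N_b$ and density $n_b$ contributes
\begin{equation}
t_bN_b^2\sum_{\langle xy\rangle}(u_x-u_y)^2\langle b_x^\dagger b_y+b_y^\dagger b_x\rangle\le2t_bN_b^2\,n_b\,q^2 .
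\end{equation}
Atoms have $t_b=N_b=1$, while molecules have $t_b=1/2$ and $N_b=2$. The sum over all species is therefore at most $2nq^2$, and Eq.~\eqref{bog} follows.

\end{document}
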